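\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbf H^3}
\newcommand{\PSL}{{\rm PSL}(2;\C)}
\newcommand{\vol}{{\rm vol}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[The hyperbolic volume of finite covers]{Peripheral characters and the hyperbolic volume of finite covers of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a closed oriented $3$-manifold has positive simplicial volume if and only if the fundamental group of some finite cover has a representation into $\PSL$ of non-zero volume. We also give infinitely many examples for which a cover is needed. These statements are due to Derbez and Wang for a large class of manifolds, and to Derbez, Liu and Wang in general.

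Our proof uses neither Chern--Simons theory nor separability of surfaces. It combines Thurston's deformation of the holonomy with the inverse function theorem, residual finiteness and Stokes' formula. It also shows that, along any cofinal tower of regular covers, the maximal volume of a representation divided by the degree converges to the total volume of the hyperbolic pieces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N$ be a closed, connected, oriented $3$-manifold. A representation $\rho\co\pi_1N\to\PSL$ has a volume $\vol(N,\rho)\geq0$, whose definition is recalled in Section 3. The \emph{hyperbolic volume} $HV(N)$ is the supremum of these numbers. We write $\|N\|$ for the Gromov simplicial volume and $\mu_3$ for the volume of a regular ideal tetrahedron of $\Hy$. The \emph{hyperbolic pieces} of $N$ are those of the geometric decompositions of its prime factors. The two volumes are related by the following classical facts, see \cite{G,So,Th,Re}.

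\begin{theorem}\label{basic}
Let $N$ be a closed oriented $3$-manifold.

(1) The number $\mu_3\|N\|$ is the sum of the volumes of the hyperbolic pieces of $N$. It is multiplied by $d$ in a covering of degree $d$.

(2) $HV(N)\leq\mu_3\|N\|$.
\end{theorem}

Part (2) comes from straightening the simplices of a fundamental cycle. The converse direction is the subject of the following questions, studied by Derbez and Wang in \cite{DW}.

\begin{question}
(1) If $\|N\|>0$, is $HV(N)$ positive? Is $HV$ at least positive on some finite cover of $N$?

(2) Does $HV$ have the \emph{covering property}, that is, is it multiplied by $d$ in every covering of degree $d$?
\end{question}

\subsection{Volumes of finite covers}

The main result of \cite{DW} has two halves. The first \cite[Proposition 1.6]{DW} gives a finite cover of positive hyperbolic volume when $N$ is irreducible and has a hyperbolic piece all of whose non-separating boundary tori are adjacent to Seifert pieces. The proof uses orbifold Dehn fillings, characteristic coverings, and an additivity principle obtained from Chern--Simons theory.

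Derbez, Liu and Wang \cite{DLW} removed the condition on the boundary tori. For this they added a construction of coverings based on the separability theorems of Wise and Przytycki--Wise. The general statement also follows from Sun's virtual domination theorem \cite{Su}.

We prove a stronger statement by a direct argument. A \emph{cofinal tower} over $N$ is the sequence of coverings $N_n\to N$ associated with finite index normal subgroups $K_1\supset K_2\supset\cdots$ of $\pi_1N$ such that $\bigcap_nK_n=\{1\}$. Such towers exist by residual finiteness.

\begin{theorem}\label{main}
Let $N$ be a closed oriented $3$-manifold and let $N_n\to N$ be a cofinal tower, with degrees $d_n$. Then
$$\lim_{n\to\infty}\frac{HV(N_n)}{d_n}=\mu_3\|N\|.$$
\end{theorem}

Together with Theorem \ref{basic}, this gives the following corollary. It contains \cite[Proposition 1.6 and Corollary 1.7]{DW} and their extension in \cite{DLW}.

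\begin{corollary}\label{virtual}
A closed oriented $3$-manifold has positive simplicial volume if and only if one of its finite covers has positive hyperbolic volume.
\end{corollary}

The problem of estimating the growth of $HV$ in finite covers was posed in \cite[Section 8]{DLW}. It is discussed in \cite[Problem 1.4]{DLSW}, where the upper bound $\mu_3\|N\|$ for the rate is recorded. We have not found in the literature that this bound is sharp.

\subsection{Manifolds for which a cover is needed}

Call an irreducible manifold \emph{one-edged} if its geometric decomposition is made along one separating torus. The second half of the main result of \cite{DW} is its Proposition 1.8, which we also prove.

\begin{proposition}\label{zero}
There are infinitely many closed oriented one-edged $3$-manifolds $M$ such that $\|M\|>0$ and $HV(M)=0$.
\end{proposition}

Applying Corollary \ref{virtual} to these manifolds, we recover \cite[Corollary 1.9]{DW}.

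\begin{corollary}
The invariant $HV$ fails to have the covering property.
\end{corollary}

The other computations of \cite{DW}, which concern the Seifert volume and explicit volumes of covers of one-edged manifolds, are not considered here.

\subsection{The method and its sources}

Write $N=Q\cup X$, where $Q$ is the union of the truncated hyperbolic pieces. On $Q$ we use a small deformation of the complete holonomy. On all of $X$, whatever its topology, we use diagonal representations. Along the $k$ tori of $\partial Q$, the logarithms of the two kinds of holonomy describe two $k$-dimensional submanifolds of $H^1(\partial Q;\C)\cong\C^{2k}$. They are transverse at the origin because the cusps have positive area. Hence the two holonomies can be made to differ by any prescribed small character of the boundary. We prescribe a character that becomes trivial in a finite cover, and glue there.

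The plan of extending a deformed holonomy by abelian representations in a finite cover comes from \cite{DW,DLW}. There the Dehn filling is chosen first and the extension is then built to fit it. Here the deformation is solved for, and this makes special coverings unnecessary. Pairing peripheral classes with their conjugates is a familiar device in the deformation theory of cusped manifolds, going back to Neumann and Zagier \cite{NZ}. Kalfagianni, Marasinghe and Wong \cite[Theorem 3.1]{KMW} use the sign of the cusp area to show that $HV<\mu_3\|\cdot\|$ for a union of two hyperbolic knot exteriors. The primitive of the volume form used in Section 3 is classical. The proof of Proposition \ref{zero} is a variant of that in \cite[Section 7]{DW}, see Remark \ref{involution}.

\subsection{Organization of the paper}

Section 2 states the results we quote, and Section 3 sets up the volume computation. Theorem \ref{main} is proved in Section 4 and Proposition \ref{zero} in Section 5.

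\section{Background on 3-manifolds}

\subsection{Two topological facts}

The first fact is due to Hempel \cite{He} for Haken manifolds, and follows in general from geometrization. The second is a standard consequence of Poincar\'e--Lefschetz duality, see \cite[Lemma 3.5]{Ha}.

\begin{theorem}\label{topology}
(1) The fundamental group of a closed $3$-manifold is residually finite.

(2) If $X$ is a compact oriented $3$-manifold, possibly disconnected, then the image of $H^1(X;\C)\to H^1(\partial X;\C)$ has dimension $\frac12\dim H^1(\partial X;\C)$.
\end{theorem}

\subsection{Deformation of the holonomy}\label{deformation}

We use the model $\Hy=\{(z,t): z=x+iy\in\C,\ t>0\}$, with volume form $\omega=t^{-3}\,dx\wedge dy\wedge dt$.

Let $Q$ be obtained from an oriented, non-compact, complete hyperbolic $3$-manifold of finite volume by removing disjoint horospherical cusp neighbourhoods. Let $\rho_0$ be the holonomy of an orientation preserving developing map. Let $T_1,\dots,T_k$ be the boundary tori, and let $(m_j,l_j)$ be a basis of $\pi_1T_j$.

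We need only the algebraic first step of the proof of Thurston's Dehn filling theorem \cite[Chapter 5]{Th}. A full proof of this step is in \cite[Appendix B, \S B.1]{BP}; see also \cite{NZ}.

\begin{theorem}[Thurston]\label{thurston}
There is a neighbourhood $U$ of $0$ in $\C^k$ and a holomorphic family of representations $\rho_u\co\pi_1Q\to\PSL$, $u\in U$, extending $\rho_0$, with the following property. For each $j$ there are holomorphic maps $A_j\co U\to\PSL$ and $v_j,\tau_j\co U\to\C$, with $v_j(0)=0$, such that
\begin{align*}
A_j(u)^{-1}\rho_u(m_j)A_j(u)&=\pm\begin{pmatrix}e^{u_j/2}&1\\0&e^{-u_j/2}\end{pmatrix},\\
A_j(u)^{-1}\rho_u(l_j)A_j(u)&=\pm\begin{pmatrix}e^{v_j(u)/2}&\tau_j(u)\\0&e^{-v_j(u)/2}\end{pmatrix}.
\end{align*}
\end{theorem}

We allow $Q$ to be disconnected, in which case we apply the theorem to each component and take the product of the parameter spaces. We shrink $U$ so that $|u_j|<2\pi$ for all $j$.

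Define a holomorphic map
$$h\co U\to H^1(\partial Q;\C)=\bigoplus_j{\rm Hom}(\pi_1T_j,\C)$$
by $h(u)(m_j)=u_j$ and $h(u)(l_j)=v_j(u)$. Then $h(0)=0$. After conjugation by $A_j(u)$, an element $\gamma\in\pi_1T_j$ acts on $\C$ by
\begin{equation}\label{affine}
z\mapsto e^{h(u)(\gamma)}z+\text{constant}.
\end{equation}

At $u=0$ this normalization identifies $T_j$ with the quotient of a plane $\{t=t_j\}$ by the translations $1$ and $\tau_j(0)$, and the removed cusp with the quotient of $\{t>t_j\}$. The outward normal of $Q$ points upward, so $dx\wedge dy$ is positive for the boundary orientation of every $T_j$. We put
$$a_j=\int_{T_j}dx\wedge dy>0.$$

The two matrices in Theorem \ref{thurston} commute, which means that $\sinh(v_j/2)=\tau_j\sinh(u_j/2)$. Hence $dv_j=\tau_j(0)\,du_j$ at the origin. The periods of $dz$ on $m_j$ and $l_j$ are $1$ and $\tau_j(0)$, so
\begin{equation}\label{derivative}
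dh_0(w)|_{T_j}=w_j\,[dz]\qquad\text{for all }w\in\C^k.
\end{equation}

\section{Volume of flat bundles}

\subsection{The definition}

By a \emph{flat bundle} we mean a bundle with fibre $\Hy$ and locally constant transition functions in $\PSL$. Over a connected base, such bundles are classified by the conjugacy class of their holonomy representation. A section is the same thing as an equivariant map from the universal cover to $\Hy$. The fibre is contractible, so smooth sections exist, are all homotopic, and can be extended from closed submanifolds.

Since $\omega$ is invariant, it defines a closed $3$-form on the total space, also denoted by $\omega$. If the base is a closed oriented $3$-manifold $N$ and the holonomy is $\rho$, then by definition
$$\vol(N,\rho)=\Big|\int_Ns^*\omega\,\Big|$$
for any smooth section $s$.

\subsection{Affine bundles}

Let $B\subset\PSL$ be the stabilizer of $\infty$. It acts on $\Hy$ by $(z,t)\mapsto(az+b,|a|t)$. The $2$-form
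$$\beta=-\frac{dx\wedge dy}{2t^2}$$
is $B$-invariant and satisfies $d\beta=\omega$. An \emph{affine bundle} is a flat bundle with a given reduction to locally constant transition functions in $B$. On its total space $\beta$ is globally defined. So for a section $s$ of an affine bundle over a compact oriented $3$-manifold $Y$, Stokes' formula gives
\begin{equation}\label{stokes}
\int_Ys^*\omega=\int_{\partial Y}s^*\beta.
\end{equation}

\subsection{The contribution of the hyperbolic pieces}

We keep the notation of Section \ref{deformation}. Let $E_u$ be the flat bundle over $Q$ with holonomy $\rho_u$. Over $T_j$, conjugation by $A_j(u)$ makes it an affine bundle.

The bundles $E_u$ form a smooth fibre bundle over $Q\times U$ with fibre $\Hy$. The developing map of the complete structure is a section $s_0$ over $Q\times\{0\}$. Extend it to a smooth section over $Q\times U$, and let $s_u$ be the resulting section of $E_u$. Set
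$$V(u)=\int_Qs_u^*\omega-\int_{\partial Q}s_u^*\beta.$$

\begin{lemma}\label{continuous}
The function $V$ is continuous, and $V(0)$ is the volume of the complete hyperbolic manifold from which $Q$ was obtained.
\end{lemma}

\begin{proof}
Both integrands depend smoothly on $u$, because $s_u$ and $A_j(u)$ do, and both domains are compact. At $u=0$ the first integral is the Riemannian volume of $Q$. The torus $T_j$ contributes
$$-\int_{T_j}s_0^*\beta=\frac{a_j}{2t_j^2}=a_j\int_{t_j}^\infty\frac{dt}{t^3},$$
which is the volume of the cusp removed along $T_j$.
\end{proof}

\section{Finite covers with almost maximal hyperbolic volume}

In this section we prove Theorem \ref{main}. Fix the tower $N_n\to N$ and the subgroups $K_n$. By Theorem \ref{basic} we have $HV(N_n)\leq d_n\mu_3\|N\|$. It remains to prove that
\begin{equation}\label{goal}
\liminf_{n\to\infty}\frac{HV(N_n)}{d_n}\geq\mu_3\|N\|,
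\end{equation}
and we may suppose $\|N\|>0$.

Until Section \ref{general} we assume that $N$ is irreducible and is not itself hyperbolic. Let $Q\subset N$ be the disjoint union of the hyperbolic pieces, truncated as in Section \ref{deformation}, and let $X$ be the closure of $N\setminus Q$. In particular, a torus with hyperbolic pieces on both sides gives a component $T^2\times[0,1]$ of $X$. The tori $T_1,\dots,T_k$ of $\partial Q$ are $\pi_1$-injective in $N$, and $\partial X$ is $\partial Q$ with the opposite orientation. By Lemma \ref{continuous} and Theorem \ref{basic} (1),
$$V(0)=\mu_3\|N\|.$$

\subsection{Matching the holonomies along the tori}

Let $L\subset H^1(\partial Q;\C)$ be the image of $H^1(X;\C)$.

\begin{lemma}\label{transverse}
The map
$$\Phi\co U\times L\to H^1(\partial Q;\C),\qquad\Phi(u,\xi)=h(u)-\xi,$$
is biholomorphic from a neighbourhood of $(0,0)$ onto a neighbourhood of $0$.
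\end{lemma}

\begin{proof}
By Theorem \ref{topology} (2), the source and the target both have dimension $2k$. By the inverse function theorem, it suffices to show that $d\Phi$ is injective at $(0,0)$.

Suppose that $dh_0(w)=\xi\in L$. Choose a closed complex $1$-form $\eta$ on $X$ whose restriction to the boundary represents $\xi$. By \eqref{derivative}, its restriction to $T_j$ is cohomologous to $w_j\,dz$. The form $\eta\wedge\overline\eta$ is closed on $X$, so
$$0=i\int_{\partial Q}\eta\wedge\overline\eta=\sum_j|w_j|^2\int_{T_j}i\,dz\wedge d\overline z=2\sum_ja_j|w_j|^2.$$
Thus $w=0$, and then $\xi=0$.
\end{proof}

Next we look at the characters that become trivial in the tower. Put
$$\Lambda_n=\bigoplus_j(\pi_1T_j\cap K_n)\subset H_1(\partial Q;\Z).$$
This is a subgroup of finite index. Let
$$\Theta_n=\{\theta\in H^1(\partial Q;\R):\theta(\Lambda_n)\subset\Z\}$$
be its dual lattice. The $\Theta_n$ increase with $n$.

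\begin{lemma}\label{dense}
The union of the $\Theta_n$ is dense in $H^1(\partial Q;\R)$.
\end{lemma}

\begin{proof}
The closure of the union is a subgroup containing $H^1(\partial Q;\Z)$. If it is proper, then its image in the compact torus $H^1(\partial Q;\R)/H^1(\partial Q;\Z)$ is annihilated by a non-trivial character. In other words, there is a non-zero $c\in H_1(\partial Q;\Z)$ such that $\theta(c)\in\Z$ for all $n$ and all $\theta\in\Theta_n$. A lattice is the dual of its dual, so $c\in\Lambda_n$ for all $n$. But $\bigcap_n\Lambda_n=\{0\}$, since the tori are $\pi_1$-injective and $\bigcap_nK_n=\{1\}$.
\end{proof}

\begin{lemma}\label{match}
Every neighbourhood of $0$ in $U$ contains a point $u$, with all $u_j\neq0$, for which there are $\xi\in L$ and $n_0$ such that
\begin{equation}\label{agree}
e^{h(u)(\gamma)}=e^{\xi(\gamma)}\qquad\text{for all }n\geq n_0\text{ and }\gamma\in\Lambda_n.
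\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi^{-1}(\alpha)=(u(\alpha),\xi(\alpha))$ for $\alpha$ in a small ball around $0$. The holomorphic function $f(\alpha)=u_1(\alpha)\cdots u_k(\alpha)$ is not identically zero, because $\Phi^{-1}$ is an open map. A holomorphic function on a ball of $\C^{2k}$ that vanishes on a non-empty open subset of $\R^{2k}$ is zero. So there are arbitrarily small $\theta\in H^1(\partial Q;\R)$ with $f(2\pi i\theta)\neq0$.

This condition is open, so by Lemma \ref{dense} we can take $\theta$ in some $\Theta_{n_0}$. Let $(u,\xi)=\Phi^{-1}(2\pi i\theta)$. Then $u$ is as small as we wish and all $u_j$ are non-zero. Moreover $h(u)-\xi=2\pi i\theta$ takes values in $2\pi i\Z$ on $\Lambda_n$ for every $n\geq n_0$.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{main} when $N$ is irreducible and not hyperbolic]
Take $u$, $\xi$ and $n_0$ as in Lemma \ref{match}, and extend $\xi$ to a class $\hat\xi\in H^1(X;\C)$. Let $E_X$ be the affine bundle over $X$ whose holonomy on each component sends $\gamma$ to $z\mapsto e^{\hat\xi(\gamma)}z$.

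Consider the affine bundle $E_u|T_j$. Since $e^{u_j}\neq1$, the holonomy of $m_j$ has exactly one fixed point in $\C$. This point is fixed by the whole abelian group $\pi_1T_j$. After conjugating \eqref{affine} by a translation, the holonomy therefore sends $\gamma$ to $z\mapsto e^{h(u)(\gamma)}z$.

Let $n\geq n_0$, let $p\co N_n\to N$ be the covering, and put $Q_n=p^{-1}(Q)$ and $X_n=p^{-1}(X)$. As $K_n$ is normal, every component of $p^{-1}(T_j)$ is the cover of $T_j$ associated with $\pi_1T_j\cap K_n$. By \eqref{agree}, the pull-backs of $E_u$ and $E_X$ to this component are isomorphic as affine bundles. Choose such an isomorphism on each component of $\partial Q_n$, and use these isomorphisms to glue $p^*E_u$ to $p^*E_X$. The result is a flat bundle over $N_n$. Let $\rho\co\pi_1N_n\to\PSL$ be its holonomy.

Extend the section $p^*s_u$ from $Q_n$ to a smooth section $s$ over $N_n$. The gluing maps are affine, so the forms $\beta$ on the two sides of $\partial Q_n$ agree. Applying \eqref{stokes} to $X_n$, we obtain
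$$\int_{N_n}s^*\omega=\int_{Q_n}s^*\omega+\int_{\partial X_n}s^*\beta=\int_{Q_n}s^*\omega-\int_{\partial Q_n}s^*\beta=d_nV(u).$$
Hence $HV(N_n)\geq\vol(N_n,\rho)\geq d_nV(u)$ for all $n\geq n_0$. Since $u$ can be taken arbitrarily close to $0$, Lemma \ref{continuous} gives \eqref{goal}.
\end{proof}

\subsection{Connected sums}\label{general}

If $N$ is hyperbolic, then \eqref{goal} follows by restricting its holonomy to $K_n$. This completes the irreducible case, which is the setting of \cite{DW}.

For an arbitrary $N$ only the definition of $Q$ changes. Write $N=S^3\#P_1\#\cdots\#P_r$ with the $P_i$ prime, each $P_i$ being attached to $S^3$ along one small ball. Choose this ball away from the truncated cusped hyperbolic pieces of $P_i$, and let $Q$ contain all these pieces. If $P_i$ is a closed hyperbolic manifold, add to $Q$ the complement of the ball in $P_i$. On this component use the hyperbolic holonomy and developing map for every $u$.

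The tori of $\partial Q$ are still $\pi_1$-injective in $N$, and the only new feature is that $\partial Q$ may contain spheres. They contribute nothing to $H^1(\partial Q;\C)$, so Lemmas \ref{transverse}, \ref{dense} and \ref{match} are unchanged. They are not needed if there are no tori.

Over each removed ball the flat bundle of $P_i$ is trivial. Fix a trivialization, and use it to make the bundle affine over the boundary sphere. By \eqref{stokes}, the contribution $-\int s_0^*\beta$ of this sphere to $V$ is the volume of the ball. So again $V(0)=\mu_3\|N\|$. Finally, any two affine bundles over a sphere are isomorphic, so the gluing and the volume computation above apply as written. This proves Theorem \ref{main} in general. \qed

\section{Manifolds all of whose representations have zero volume}

\begin{proof}[Proof of Proposition \ref{zero}]
Let $Q$ be the exterior of the figure-eight knot, with meridian $m$ and longitude $l$. We use three classical properties of it, see \cite{BZ,Th}.
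\begin{itemize}
\item Its interior is hyperbolic of finite volume.
\item The knot has two bridges, so $\pi_1Q$ is generated by two conjugates of $m$.
\item It fibres over the circle, and the fibre is a one-holed torus bounded by $l$.
\end{itemize}
The group of the fibre is the commutator subgroup of $\pi_1Q$. So $l$ is a commutator of two elements of this subgroup.

Let $F$ be a compact oriented surface of genus $g\geq1$ with one boundary component, and let $S=F\times S^1$. Form $M_g=Q\cup S$ by identifying $l$ with $\partial F$ and $m$ with the circle factor. This manifold is one-edged, with pieces $Q$ and $S$, so $\|M_g\|>0$. The Mayer--Vietoris sequence gives $b_1(M_g)=2g+1$, so the $M_g$ are pairwise distinct. Let $\rho\co\pi_1M_g\to\PSL$ be any representation.

\medskip
{\bf 1. The longitude is killed.}
Suppose first that $\rho(m)^2\neq1$. Then the centralizer of $\rho(m)$ is abelian: up to conjugacy it is the group of maps $z\mapsto z+b$ or the group of maps $z\mapsto az$. Since $m$ is central in $\pi_1S$, the group $\rho(\pi_1S)$ is abelian. As $l=\partial F$ is a product of commutators in $\pi_1S$, we get $\rho(l)=1$.

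Suppose now that $\rho(m)^2=1$. Then $\rho(\pi_1Q)$ is generated by two elements of order at most two. It is thus a quotient of the infinite dihedral group, and its commutator subgroup is abelian. Again $\rho(l)=1$.

\medskip
{\bf 2. The volume vanishes.}
Let $Y_1$ and $Y_2$ be the Dehn fillings of $Q$ and $S$ along $l$. Then $Y_1$ is a torus bundle over the circle, and $Y_2$ is the product of a closed surface and a circle. Neither has a hyperbolic piece, so $HV(Y_1)=HV(Y_2)=0$ by Theorem \ref{basic}.

Let $r$ be the projection of a bicollar of $\partial Q$ onto a circle that collapses the direction of $l$ and the collar direction. Since $\rho(l)=1$, the flat bundle of $\rho$ over the bicollar is pulled back by $r$ from a flat bundle over the circle. Choose a section $s$ over $M_g$ which, on the bicollar, is also pulled back by $r$.

The map $r$ extends over the filling solid torus of $Y_1$. So the bundle and the section extend from $Q$ to $Y_1$. On the solid torus $s^*\omega$ vanishes, because it is pulled back from a circle. Hence $|\int_Qs^*\omega|$ is the volume of a representation of $\pi_1Y_1$, and is zero. In the same way $\int_Ss^*\omega=0$. Adding the two integrals gives $\vol(M_g,\rho)=0$.
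\end{proof}

\begin{remark}\label{involution}
In \cite[Section 7]{DW} the manifold $F\times S^1$ is glued to a cusped manifold with two exceptional fillings, and a centralizer argument is used to show that one of the two slopes is killed. That argument requires a separate discussion of involutions, whose centralizers in $\PSL$ are not abelian. The figure-eight knot settles this case at once, and only one filling is needed. Other examples, in which the figure-eight exterior is glued to a trefoil exterior, are given in \cite[Section 4.1]{KMW}.
\end{remark}

\end{document}
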